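\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\mK}{{\mathsf K}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\tr}{{\mathsf T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Zi}{Z_{\rm in}}
\newcommand{\Zo}{Z_{\rm out}}

\begin{document}
\title{On the Stability and Global Convergence of Plain Policy Gradient for Dynamic Output Feedback Linear Quadratic Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Policy gradient methods for partially observed control run gradient descent on the matrices of a dynamic controller. We study dynamic output-feedback linear quadratic regulation (\texttt{dLQR}) in the form that is equivalent to linear quadratic Gaussian (LQG) control. Its cost has suboptimal stationary points and stays finite on parts of the stability boundary, and existing global guarantees change the objective, the update or the policy class. We show that the initialization alone can overcome both obstacles. First, if the initial controller is given in its realization of least Frobenius norm, then the unmodified gradient flow never loses closed-loop stability, and it converges. This holds for every plant and every controller order. Second, if finitely many weak random modes are added to any stabilizing controller, with successively smaller amplitudes, then the same flow converges to the globally optimal cost. The success probability tends to one for multivariable plants. For scalar plants the failure probability decays exponentially in the number of modes, and an example attains our bound. No genericity of the plant is assumed. The results are qualitative: we give no rate, and our bound on the number of modes is exponential.
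\end{abstract}

\section{Introduction}
Reinforcement learning copes with partial observation by giving the policy an internal state and running gradient descent on its weights. Linear quadratic control with a dynamic controller is the simplest setting in which to ask whether this works. With state feedback the answer is known: the cost is coercive and gradient dominated, so gradient descent keeps the loop stable and finds the optimum \cite{fazel}.

For dynamic controllers, the landscape is now well understood. Tang, Zheng and Li \cite{tang} showed that minimal full-order stationary points of LQG are optimal, while other stationary points can be saddles. Duan, Cao, Zheng and Zhao \cite{duan} characterized the stationary points of \texttt{dLQR} and related it to LQG. Their optimality certificate applies once the iteration has converged, and they left convergence open. Zheng and Tang \cite{zhengtang} recently proved that full-order continuous-time LQG has no spurious local minima.

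These results do not show that the gradient method converges, for two reasons. First, the cost is not a barrier for stability. A nearly hidden closed-loop pole can approach the unit circle at bounded cost. In LQR with a rank-deficient initial covariance, where the barrier also fails, the gradient flow can reach the stability boundary in finite time \cite{liu}. Second, the saddles can be degenerate \cite{escape}, so the usual avoidance theorems do not apply.

Existing methods therefore depart from plain gradient descent. They reset hidden modes during the run \cite{escape}, use a quotient metric with local guarantees \cite{kraisler}, optimize over transfer functions \cite{li}, or replace the controller state by an input--output history \cite{sadamoto,fallah}. For output estimation, a regularizer combined with a reconditioning step gives global convergence \cite{umenberger}. We know of no published global guarantee for the unmodified method in the state-space parameterization.

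This paper gives such a guarantee. The objective and the update are left unchanged, and only the initial point is chosen. Specifically,
\begin{enumerate}
\item We split the cost near the stability boundary into an analytic part and a homogeneous singular part (Proposition~\ref{prop:normal}).
\item We prove that the gradient flow from any \emph{norm-balanced} stabilizing controller remains stabilizing for all time and converges, and we identify the limit (Theorem~\ref{thm:stable}).
\item We prove that the flow converges to the global optimum when finitely many weak random modes are added to an arbitrary stabilizing controller (Theorem~\ref{thm:global}). Example~\ref{ex:sign} shows that overparameterization without this randomness can fail at every order.
\end{enumerate}

Several ingredients come from earlier work. Norm-balanced realizations are studied in \cite{helmke,helmkemoore}. Conserved balancedness, and its combination with {\L}ojasiewicz inequalities, is a standard tool for deep linear networks \cite{arora,bah}, as is learning from small initializations \cite{liluo}. The boundary behavior of the scalar $\mathcal H_2$ approximation criterion was analyzed in \cite{baratchart}. That an extra decoupled state creates negative curvature is due to \cite{escape,zhengtang}, with an optimality test from \cite{li}. What we add is the control of trajectories at the stability boundary, and the proof that a mode planted at time zero exploits this curvature without any later intervention.

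Section~\ref{sec:problem} states the problem, and Section~\ref{sec:form} collects properties of the cost. Section~\ref{sec:stable} treats stability and convergence, and Section~\ref{sec:global} treats global optimality. Section~\ref{sec:conclusion} concludes. Two proofs are in the appendix.

\textbf{Notation:} $|\cdot|$ is the Euclidean or Frobenius norm, and $\rho(\cdot)$ is the spectral radius. For transfer matrices, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the $\mathcal H_2$ norm and inner product. Stable means Schur stable.

\section{Problem Statement}\label{sec:problem}
\subsection{The \texttt{dLQR} Cost}
Consider the plant and controller
\[
x_{t+1}=Ax_t+Bu_t,\quad y_t=Cx_t,\qquad
\xi_{t+1}=A_\mK\xi_t+B_\mK y_t,\quad u_t=C_\mK\xi_t,
\]
with $x_t\in\mathbb R^n$, $u_t\in\mathbb R^m$, $y_t\in\mathbb R^d$ and $\xi_t\in\mathbb R^q$. Any order $q\ge0$ is allowed. We write $\mK=(A_\mK,B_\mK,C_\mK)$, and $\bK(z)=C_\mK(zI-A_\mK)^{-1}B_\mK$ for its transfer function. The controller $\mK\oplus D$ is $\mK$ together with extra states that have state matrix $D$ and are coupled to nothing. The stabilizing set is
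\[
\mathbb K_q=\{\mK:\rho(\cA)<1\},\qquad
\cA=\begin{bmatrix}A&BC_\mK\\B_\mK C&A_\mK\end{bmatrix}.
\]
Let $\mathbb E[x_0x_0^\tr]=X_{11}$, and let $\xi_0$ be $B_\mK$ times an independent zero-mean vector with covariance $V$. The cost on $\mathbb K_q$ is
\[
J(\mK)=\mathbb E\sum_{t\ge0}\left(x_t^\tr Qx_t+u_t^\tr Ru_t\right).
\]
This is Problem~2 of \cite{duan}. It equals the LQG cost with noise covariances $X_{11}$ and $V$, and it is a rational function that is invariant under similarity transformations. Its minimum over all orders is $J^\star$.

\begin{assumption}
$Q,X_{11}\succeq0$ and $R,V\succ0$. The pairs $(A,B)$ and $(A,X_{11}^{1/2})$ are controllable, $(C,A)$ and $(Q^{1/2},A)$ are observable, and $C$ has full row rank.
\end{assumption}

\subsection{Gradient Flow and Norm-Balanced Controllers}
We study the Euclidean gradient flow in all entries of $\mK$,
\begin{equation}\label{eq:flow}
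\dot\mK=-\nabla J(\mK).
\end{equation}
From here on, $t$ in $\mK(t)$ is optimization time. The flow commutes with orthogonal similarity transformations, which we call \emph{rotations}. A controller is \emph{norm-balanced} if
\[
\mu(\mK):=A_\mK A_\mK^\tr-A_\mK^\tr A_\mK+B_\mK B_\mK^\tr-C_\mK^\tr C_\mK=0 .
\]
This condition involves only the controller, and it differs from Gramian balancing.

\section{Optimization Formulation of the \texttt{dLQR} Problem}\label{sec:form}
\subsection{Innovation Form of the Cost}
Let $K^\star$ and $L^\star$ be the LQR and Kalman predictor gains, so that $A-BK^\star$ and $A-L^\star C$ are stable. Let $\hat P$ and $\hat\Sigma$ be the corresponding Riccati solutions, and put $\tilde R=R+B^\tr\hat PB$ and $\tilde V=V+C\hat\Sigma C^\tr$. Define
\begin{gather*}
\cB=\begin{bmatrix}L^\star\\B_\mK\end{bmatrix}\tilde V^{1/2},\qquad
\cC=\tilde R^{1/2}\begin{bmatrix}K^\star&C_\mK\end{bmatrix},\qquad
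E(z)=\cC(zI-\cA)^{-1}\cB,\\
\Zi(z)=\begin{bmatrix}0&I\\C&0\end{bmatrix}(zI-\cA)^{-1}\cB+\begin{bmatrix}0\\\tilde V^{1/2}\end{bmatrix},\qquad
\Zo(z)=\cC(zI-\cA)^{-1}\begin{bmatrix}0&B\\I&0\end{bmatrix}+\begin{bmatrix}0&\tilde R^{1/2}\end{bmatrix}.
\end{gather*}

\begin{lemma}\label{lem:innov}
\begin{enumerate}
\item[(a)] On $\mathbb K_q$, we have $J=J^\star+\|E\|^2$.
\item[(b)] $\Zi$ has a proper stable left inverse, and $\Zo$ has a proper stable right inverse.
\item[(c)] If $\mK$ is minimal and the Markov parameters of $E$ are square summable, then $\mK$ is stabilizing.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In the LQG loop, the steady-state predictor satisfies
\[
\hat x_{t+1}=A\hat x_t+Bu_t+L^\star\tilde V^{1/2}w_t,\qquad y_t=C\hat x_t+\tilde V^{1/2}w_t,
\]
where $w$ is white with unit covariance. Completing the square gives $J=J^\star+\mathbb E|e_t|^2$ with $e_t=\tilde R^{1/2}(u_t+K^\star\hat x_t)$. The map from $w$ to $e$ is $E$.

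(b) The map from $w$ to $(\xi,y)$ is $\Zi$. The stable filter $\hat x_{t+1}=(A-L^\star C)\hat x_t+BC_\mK\xi_t+L^\star y_t$ recovers $w_t=\tilde V^{-1/2}(y_t-C\hat x_t)$. The map to $e$ from signals added to $(\xi_{t+1},u_t)$ is $\Zo$. To produce a given $e$, solve $\hat x_{t+1}=(A-BK^\star)\hat x_t+B\tilde R^{-1/2}e_t$ and add $(-B_\mK C\hat x_t,\ \tilde R^{-1/2}e_t-K^\star\hat x_t)$. This keeps $\xi=0$.

(c) Suppose $l^*\cA=\omega l^*$ and $l^*\cB=0$, with $|\omega|\ge1$ and $l=(l_1,l_2)$. Then $l_1^*(A-L^\star C)=\omega l_1^*$, so $l_1=0$. Reachability of $(A_\mK,B_\mK)$ then gives $l_2=0$. Thus $(\cA,\cB)$ is stabilizable, and dually $(\cC,\cA)$ is detectable. Such a realization of a square summable sequence is stable.
\end{proof}

\subsection{Useful Lemmas}
\begin{lemma}\label{lem:bal}
\begin{enumerate}
\item[(a)] \cite{helmke,helmkemoore} Every minimal realization is similar to a norm-balanced one. The latter is unique up to rotation and has the least norm among all similar realizations.
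\item[(b)] $\mu$ is constant along \eqref{eq:flow}.
\item[(c)] After a rotation, a norm-balanced controller equals $\mK_1\oplus D$, where $\mK_1$ is minimal and norm-balanced and $D$ is normal.
\item[(d)] Every set $\{\mK\in\mathbb K_q:\mu(\mK)=0,\ J(\mK)\le c\}$ is bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
(b) Differentiating the similarity invariance of $J$ gives
\[
\nabla_{A_\mK}J\,A_\mK^\tr-A_\mK^\tr\nabla_{A_\mK}J+\nabla_{B_\mK}J\,B_\mK^\tr-C_\mK^\tr\nabla_{C_\mK}J=0 .
\]
The sum of this matrix and its transpose is $-\dot\mu$.

(c) Let $\Pi$ project orthogonally onto the orthogonal complement of the reachable subspace. Then $\Pi B_\mK=0$ and $\Pi A_\mK(I-\Pi)=0$, so
\[
0={\rm Tr}(\Pi\mu)=-|(I-\Pi)A_\mK\Pi|^2-|C_\mK\Pi|^2 .
\]
Hence the unreachable part splits off orthogonally. The transposed argument splits the unobservable part off the remainder. The diagonal blocks of $\mu$ then vanish separately.

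(d) Put $K_j=C_\mK A_\mK^{j-1}B_\mK$. The $j$th Markov parameter of $E$ is $\tilde R^{1/2}K_j\tilde V^{1/2}$ plus a polynomial in $K_1,\dots,K_{j-1}$. By induction, each $K_j$ is bounded on the set. Also, ${\rm Tr}\,\cA^j-{\rm Tr}\,A_\mK^j$ is a polynomial in the $K_i$, and $|{\rm Tr}\,\cA^j|\le n+q$. So each ${\rm Tr}\,A_\mK^j$ is bounded.

If the set were unbounded, a limit of $\mK/|\mK|$ would be norm-balanced, of norm one, with zero transfer function and nilpotent state matrix. By (c) it would consist of a normal nilpotent matrix, which is zero. This is a contradiction.
\end{proof}

Let $\mathcal V$ be the set of values of $J$ at minimal stabilizing stationary controllers of all orders, including order zero. It contains $J^\star$. Put $\nu=|\mathcal V\setminus\{J^\star\}|$, the number of suboptimal stationary values.

\begin{lemma}\label{lem:finite}
A minimal stationary controller has order at most $n$. The set $\mathcal V$ is finite, and $\nu\le2^{O(n(n+m+d))}$.
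\end{lemma}
\begin{proof}
Let $P$ and $\Sigma$ be the observability and reachability Gramians of $(\cA,\cB,\cC)$. Then
\[
\nabla_{A_\mK}J=2(P\cA\Sigma)_{22},\qquad
\nabla_{C_\mK}J=2B^\tr(P\cA\Sigma)_{12}+2\tilde R^{1/2}(\cC\Sigma)_{\cdot2}.
\]
From $P=\cA^\tr P\cA+\cC^\tr\cC$ we get $2(P\Sigma)_{22}=A_\mK^\tr\nabla_{A_\mK}J+C_\mK^\tr\nabla_{C_\mK}J$. So at a stationary point $P_{22}\Sigma_{22}=-P_{21}\Sigma_{12}$, as in \cite{duan}, and this matrix has rank at most $n$.

Since $y_t$ contains a fresh innovation, $\ker\Sigma_{22}$ lies in $\ker B_\mK^\tr$ and is $A_\mK^\tr$-invariant. Minimality gives $\Sigma_{22}\succ0$, and dually $P_{22}\succ0$. Hence $q\le n$.

For $q\le n$, the stationary set is the projection of an algebraic set in the variables $(\mK,P,\Sigma,Y)$. Its equations are the two Lyapunov equations, the gradient equations, and the stability certificate $YY^\tr-\cA YY^\tr\cA^\tr=I$. They have degree at most four in $O(n(n+m+d))$ variables, so the Milnor--Thom bound \cite{bcr} limits the number of connected components. Each component is connected by piecewise smooth paths, so $J$ is constant on it.
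\end{proof}

\begin{lemma}[Kurdyka {\cite[Theorem 2]{kurdyka}}]\label{lem:length}
Let $f$ be a bounded semialgebraic $C^1$ function on a bounded open set. There is a continuous increasing function $\psi$ with $\psi(0)=0$ such that every arc of a trajectory of $-\nabla f$ along which $f$ decreases by $\delta$ has length at most $\psi(\delta)$.
\end{lemma}

The lemma needs no regularity of $f$ at the boundary of its domain. We apply it to $J$ on $\{\mK\in\mathbb K_q:|\mK|<c_1,\ J<c_2\}$. By Lemma~\ref{lem:bal}(b),(d), one such set contains all norm-balanced trajectories of order $q$ whose initial cost is below a given level.

\section{Stability and Convergence of the Gradient Flow}\label{sec:stable}
\subsection{The Cost near the Stability Boundary}
Consider a boundary point $\bar\mK=\bar h\oplus U$, where $\bar h$ is a stabilizing controller and $U$ is an orthogonal matrix. Write nearby controllers as
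\[
A_\mK=\begin{bmatrix}A_{11}&A_{12}\\A_{21}&U+a\end{bmatrix},\qquad
B_\mK=\begin{bmatrix}B_1\\B_2\end{bmatrix},\qquad
C_\mK=\begin{bmatrix}C_1&C_2\end{bmatrix}.
\]
Put $h=(A_{11},B_1,C_1)$, $s=(A_{12},A_{21},B_2,C_2)$ and $r^2=|a|^2+|s|^2$.

\begin{proposition}\label{prop:normal}
There are a ball $\mathcal U$ centered at $\bar\mK$, an analytic function $G$ on $\mathcal U$, an analytic map $\chi=(\alpha,\beta,\gamma)$ from $\mathcal U$ to a Euclidean space, and a smooth function $F$ on an open subset of that space, with the following properties.
\begin{enumerate}
\item[(a)] $J=G+F\circ\chi$ on $\mathcal U\cap\mathbb K_q$, and for $t_1,t_2,t_3>0$,
\[
F(t_1\alpha,t_2\beta,t_3\gamma)=t_1^{-1}t_2^2t_3^2\,F(\alpha,\beta,\gamma).
\]
\item[(b)] $G=J(h)+O(r^2)$. Up to $O(r^2)$, $\alpha$ is linear in $a$ and $(\beta,\gamma)$ is linear in $s$, with coefficients that may depend on $h$.
\item[(c)] $|\nabla F(\chi)|=O(|\nabla J|+r)$ on $\mathcal U\cap\mathbb K_q$.
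\item[(d)] $G$ and $\chi$ are invariant under rotations that fix $\bar\mK$ and act as the identity on the states of $U$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:normal}. If $U$ is empty, we take $G=J$ and $F=0$. The function $F$ is the energy of the nearly marginal modes. Its derivatives are unbounded, but (c) controls them by $|\nabla J|$, which is integrable along trajectories.

\subsection{The Flow Never Loses Stability}
\begin{theorem}\label{thm:stable}
Let $\mK(0)\in\mathbb K_q$ be norm-balanced, where $q$ is arbitrary.
\begin{enumerate}
\item[(a)] The solution of \eqref{eq:flow} exists and is stabilizing for all $t\ge0$.
\item[(b)] It has finite length. Up to rotation, its limit is $\mK_1\oplus D$, where $\mK_1$ is minimal, stabilizing and stationary, and $D$ is normal with $\rho(D)\le1$.
\item[(c)] $J(\mK(t))\to J(\mK_1)\in\mathcal V$. Either this value is $J^\star$, or $\mK_1$ has order less than $n$.
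\end{enumerate}
\end{theorem}
\begin{proof}
Let $[0,T)$ be the maximal interval of existence in $\mathbb K_q$, and put $g=|\nabla J|$. Lemmas~\ref{lem:bal} and~\ref{lem:length} give $\int_0^Tg\,dt<\infty$. So $\mK(t)$ has a norm-balanced limit $\mK_\infty$ as $t\to T$.

After rotating the whole trajectory, $\mK_\infty=\mK_1\oplus D$ as in Lemma~\ref{lem:bal}(c). The Markov parameters of $E$ converge, so by Fatou's lemma those of $\mK_1$ are square summable. By Lemma~\ref{lem:innov}(c), $\mK_1$ is stabilizing. Continuity of the spectrum gives $\rho(D)\le1$. As $D$ is normal, it splits orthogonally into a stable block and an orthogonal block $U$. Thus $\mK_\infty=\bar h\oplus U$ with $\bar h$ stabilizing, and Proposition~\ref{prop:normal} applies.

Suppose $T<\infty$. Then $\mK_\infty\notin\mathbb K_q$, so $U$ is not empty. Define
\[
\Phi=4|a|^2+|s|^2,\qquad \zeta=\tfrac12\nabla\Phi=(0,4a,s)
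\]
in the coordinates $(h,a,s)$. Points with $\Phi=0$ are not stabilizing, so $\Phi>0$ along the trajectory. By Proposition~\ref{prop:normal}(b),
\[
\langle\nabla G,\zeta\rangle=O(r^2),\qquad D\chi\,\zeta=(4\alpha,\beta,\gamma)+O(r^2).
\]
Euler's identity and Proposition~\ref{prop:normal}(a) give the key cancellation
\[
\langle\nabla F,(4\alpha,\beta,\gamma)\rangle=(-4+2+2)F=0 .
\]
Using Proposition~\ref{prop:normal}(c) for the remainder, we obtain, for $t$ near $T$,
\[
|\dot\Phi|=2|\langle\nabla J,\zeta\rangle|=O(r^2)+O\big((g+r)r^2\big)=O\big((1+g)\Phi\big).
\]
Since $1+g$ is integrable on $[0,T)$, $\log\Phi$ stays bounded. This contradicts $\mK(t)\to\mK_\infty$. Hence $T=\infty$.

Now choose $t_i\to\infty$ with $g(t_i)\to0$. Along this sequence $\nabla F\to0$ by Proposition~\ref{prop:normal}(c), and so $F=\frac12\langle\nabla F,(0,\beta,0)\rangle\to0$. As $J$ is monotone along the flow, it tends to $G(\mK_\infty)=J(\bar h)=J(\mK_1)$. Also $\nabla G=\nabla J-D\chi^\tr\nabla F\to0$ along the sequence. So $\bar h$ is stationary, and therefore so is $\mK_1$. By Lemma~\ref{lem:finite}, $\mK_1$ has order at most $n$. If its order is $n$, it is optimal by \cite[Theorem~2]{duan}.
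\end{proof}

For a stabilizing transfer function $\bK$, let $v(\bK)\in\mathcal V$ be the limiting cost of the flow started at a norm-balanced minimal realization of $\bK$. It is well defined by Lemma~\ref{lem:bal}(a).

\section{Global Optimality}\label{sec:global}
\subsection{The Effect of One Weak Mode}
We need an elementary cone estimate, proved in Appendix~\ref{app:cone}.

\begin{lemma}\label{lem:cone}
Let $\cH$ be symmetric with least eigenvalue $-\sigma<0$, and let $\Pi$ be the projector onto the corresponding eigenspace. Choose $\kappa\in(0,\sigma]$ such that all other eigenvalues are at least $\kappa-\sigma$. Let $p\ne0$ satisfy
\[
|\dot p+\cH p|\le(\eta(t)+\phi(t))|p|\quad\text{on }[t_0,\infty),
\]
with $\eta,\phi\ge0$, and put $\varrho=|p-\Pi p|/|\Pi p|\in[0,\infty]$.
\begin{enumerate}
\item[(a)] For each $M>0$ there is $\theta>0$, depending only on $M$ and $\cH$, with the following property. If $\varrho(t_0)\le M$, $\sup\eta\le\theta$ and $\int\phi\le\theta$, then $|p(t)|$ is at least a positive multiple of $e^{(\sigma-\kappa/4)t}$.
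\item[(b)] If $\eta\to0$ and $\int\phi<\infty$, then either $\varrho\to0$ or $|p(t)|=O(e^{(\sigma-\kappa/2)t})$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:mode}
Let $\bK$ be stabilizing. For all but countably many $\lambda\in(-1,1)$, the controllers
\[
\bK^\varepsilon(z)=\bK(z)+\varepsilon^2\frac{cb^\tr}{z-\lambda},\qquad b\in\mathbb R^d\setminus\{0\},\quad c\in\mathbb R^m\setminus\{0\},
\]
have the following properties.
\begin{enumerate}
\item[(a)] For all small $\varepsilon>0$, $\bK^\varepsilon$ is stabilizing and $v(\bK^\varepsilon)\le v(\bK)$.
\item[(b)] Suppose $v(\bK)>J^\star$. There are injective linear maps $\Gamma_b,\Gamma_c$ and linear functionals $\ell_b,\ell_c$, not both zero, such that $v(\bK^\varepsilon)<v(\bK)$ for all small $\varepsilon>0$ whenever
\[
\Theta(b,c):=\frac{\ell_b(b)}{|\Gamma_bb|}+\frac{\ell_c(c)}{|\Gamma_cc|}\ne0 .
\]
\end{enumerate}
\end{proposition}
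\begin{proof}
Let $\mK(t)$ be the trajectory from a norm-balanced minimal realization of $\bK$. Let $q$ be its order, $\mK_\infty$ its limit, and $v=v(\bK)$. We exclude those $\lambda$ that are eigenvalues of the state matrix of $\mK(0)$ or of $\mK_\infty$, and countably many more in Step~3.

Write a controller of order $q+1$ as
\[
\left(\begin{bmatrix}A_\mK&c_\xi\\b_\xi^\tr&\lambda'\end{bmatrix},\
\begin{bmatrix}B_\mK\\b_y^\tr\end{bmatrix},\
\begin{bmatrix}C_\mK&c_u\end{bmatrix}\right),\qquad
p_b=(b_\xi,b_y),\quad p_c=(c_\xi,c_u),\quad p=(p_b,p_c).
\]
Changing the sign of the last state sends $p$ to $-p$, so $J$ is even in $p$. In particular, $\mK(t)\oplus\lambda$ is a trajectory of \eqref{eq:flow}. Put
\[
M_b=\begin{bmatrix}A_\mK-\lambda'I&B_\mK\end{bmatrix},\qquad
M_c=\begin{bmatrix}A_\mK^\tr-\lambda'I&C_\mK^\tr\end{bmatrix}.
\]
The last column of $\mu$ consists of
\begin{equation}\label{eq:col}
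M_bp_b-M_cp_c\qquad\text{and}\qquad|p_b|^2-|p_c|^2 .
\end{equation}
Let $M_b(t),M_c(t)$ be these matrices at $\mK(t)\oplus\lambda$, for $t\le\infty$. Since $\mu(\mK(t))=0$, we have $M_bM_b^\tr=M_cM_c^\tr$. This matrix is invertible at $t=0$ and $t=\infty$. Define
\[
\mathcal N(t)=\{p:M_b(t)p_b=M_c(t)p_c\},\qquad
\mathcal R(t)=\{(M_b(t)^\tr w,M_c(t)^\tr w):w\in\mathbb R^q\}.
\]
Then
\begin{equation}\label{eq:split}
\mathcal N(0)=\big(\ker M_b(0)\times\ker M_c(0)\big)\oplus\mathcal R(0).
\end{equation}
Let $\Gamma_bb$ be the orthogonal projection of $(0,b)$ onto $\ker M_b(0)$, and let $\Gamma_cc$ be that of $(0,c)$ onto $\ker M_c(0)$. Both maps are isomorphisms onto these kernels, because $A_\mK(0)-\lambda I$ is invertible.

\emph{Step 1: the initial point, and proof of (a).} The parallel realization of $\bK^\varepsilon$ is minimal and tends to $\mK(0)\oplus\lambda$. So it is stabilizing, with bounded cost, for small $\varepsilon$.

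Let $\mK^\varepsilon$ be a norm-balanced realization similar to it. These are bounded by Lemma~\ref{lem:bal}(d). Each limit point is norm-balanced, has transfer function $\bK$, and has one additional eigenvalue $\lambda$. By Lemma~\ref{lem:bal}(a),(c), we may rotate so that $\mK^\varepsilon\to\mK(0)\oplus\lambda$.

Choose $t_1$ such that $J(\mK(t_1))$ is below every element of $\mathcal V$ that exceeds $v$. By continuous dependence on initial data, the same holds for $J(\mK^\varepsilon(t_1))$ when $\varepsilon$ is small. Theorem~\ref{thm:stable}(c) gives (a).

\emph{Step 2: the initial direction.} A further rotation, tending to the identity, makes the last basis vector a left eigenvector for the simple eigenvalue $\lambda$. Then $b_\xi=0$ and $\lambda'=\lambda$. Computing the residue of $\bK^\varepsilon$ at $\lambda$ gives
\[
\big(c_u+C_\mK(\lambda I-A_\mK)^{-1}c_\xi\big)\,b_y^\tr=\varepsilon^2cb^\tr .
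\]
Let $p^\varepsilon\ne0$ be the coupling vector of $\mK^\varepsilon$, and let $p^0$ be a limit point of $p^\varepsilon/|p^\varepsilon|$. By \eqref{eq:col}, $p^0\in\mathcal N(0)$ and $|p_b^0|=|p_c^0|$. By the residue identity, there are $\tau_1,\tau_2$ with $\tau_1\tau_2\ge0$ such that
\[
p_b^0=(0,\tau_1b),\qquad p_c^0-(0,\tau_2c)\in{\rm range}\,M_c(0)^\tr .
\]
Here $\tau_1\ne0$, since $|p^0|=1$. So the kernel components of $p^0$ in \eqref{eq:split} are $\tau_1\Gamma_bb$ and $\tau_2\Gamma_cc$. Their norms are equal, because the two halves of a vector in $\mathcal R(0)$ have equal norms. Therefore
\begin{equation}\label{eq:dir}
p^0\in\tau\left(\frac{\Gamma_bb}{|\Gamma_bb|},\frac{\Gamma_cc}{|\Gamma_cc|}\right)+\mathcal R(0)\quad\text{for some }\tau\ne0 .
\end{equation}

\emph{Step 3: the equation for $p$ near the limit.} Assume now that $v>J^\star$. Write $\mK_\infty=\bar h\oplus U$ as in the proof of Theorem~\ref{thm:stable}. Apply Proposition~\ref{prop:normal} at $\mK_\infty\oplus\lambda$, counting the new state as part of the stabilizing block.

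By part (d) of that proposition, $G$ and $\chi$ are even in $p$. Let $\cH$ be the Hessian of $G$ in $p$ at $\mK_\infty\oplus\lambda$, and let $\delta$ be the distance to this point. Then $\nabla_pG=\cH p+O(\delta|p|)$ and $D_p\chi=O(|p|)$. By part (c), there is a constant $C_0$ such that
\begin{equation}\label{eq:p}
|\nabla_pJ-\cH p|\le C_0(\delta+|\nabla J|)\,|p|
\end{equation}
at every stabilizing controller in a neighborhood.

We claim that $\cH$ has a negative eigenvalue. Restrict $p$ to have no coupling with the states of $U$. There $G$ is the cost of $\bar h$ with the new state attached. Attaching the state changes $E$ by $\Zo p_cp_b^\tr\Zi/(z-\lambda)+O(|p|^4)$, where $E,\Zi,\Zo$ belong to $\bar h$. Hence
\[
\tfrac12p^\tr\cH p=2\sum_{j\ge1}\lambda^{j-1}\big\langle E,\ z^{-j}\Zo\,p_cp_b^\tr\,\Zi\big\rangle .
\]
Suppose all coefficients of this series vanish for all $p_b,p_c$. Then $\langle E,\Zo\Delta\Zi\rangle=0$ for every strictly proper stable $\Delta$. By Lemma~\ref{lem:innov}(b), we can choose $\Delta$ with $\Zo\Delta\Zi=E$. This gives $E=0$, contradicting $v>J^\star$.

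So, by analyticity, the bilinear form in $(p_b,p_c)$ is nonzero outside a countable set of $\lambda$. Changing the sign of $p_c$ shows that it then takes negative values. This proves the claim, and we use the notation of Lemma~\ref{lem:cone}.

\emph{Step 4: the linearized equation.} Linearize \eqref{eq:flow} in $p$ along $\mK(t)\oplus\lambda$. By \eqref{eq:p} and Theorem~\ref{thm:stable}(b), its solutions satisfy the hypotheses of Lemma~\ref{lem:cone}(b) for large $t$. Let $\mathcal S$ be the subspace of initial vectors whose solutions are $O(e^{(\sigma-\kappa/2)t})$. Outside $\mathcal S$, we have $\varrho\to0$.

Rotating the new state into the old ones maps trajectories to trajectories. Differentiating this symmetry shows that $(M_b(t)^\tr w,M_c(t)^\tr w)$ is a solution for each constant $w$. It is bounded, so $\mathcal R(0)\subset\mathcal S$.

Next we show that $\mathcal N(0)\not\subset\mathcal S$. By Lemma~\ref{lem:bal}(b) and \eqref{eq:col}, the vector $M_b(t)p_b-M_c(t)p_c$ is constant along every solution. Take a solution that starts in ${\rm range}\,\Pi$ at a late time. It grows exponentially and has $\varrho\to0$. So each of its limit directions lies in ${\rm range}\,\Pi\cap\mathcal N(\infty)$.

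Since $M_b(\infty)$ has full row rank, $\mathcal N(t)\to\mathcal N(\infty)$. Thus, for large $t$, $\mathcal N(t)$ contains a vector with $\varrho\le1$. By Lemma~\ref{lem:cone}(a), the solution through this vector has its initial value outside $\mathcal S$. By conservation, that initial value lies in $\mathcal N(0)$.

Choose a nonzero linear functional on $\mathcal N(0)$ that vanishes on $\mathcal S\cap\mathcal N(0)$. It vanishes on $\mathcal R(0)$. By \eqref{eq:split}, its value at $(\Gamma_bb,\Gamma_cc)$ is $\ell_b(b)+\ell_c(c)$, with $\ell_b,\ell_c$ not both zero. By \eqref{eq:dir}, $\Theta(b,c)\ne0$ implies $p^0\notin\mathcal S$.

\emph{Step 5: the nonlinear flow.} Let $\Theta(b,c)\ne0$, and suppose that $v(\bK^\varepsilon)\ge v$ along a sequence $\varepsilon\to0$. Pass to a subsequence on which $p^\varepsilon/|p^\varepsilon|\to p^0$.

Take $\theta$ from Lemma~\ref{lem:cone}(a) with $M=1$. Take $\delta_0\le\theta/C_0$ such that \eqref{eq:p} holds within distance $\delta_0$. Let $\psi$ be the function of Lemma~\ref{lem:length} in order $q+1$. Fix $t_0$ so large that
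\[
|\mK(t_0)-\mK_\infty|<\delta_0/2,\qquad
\psi\big(J(\mK(t_0))-v\big)<\delta_0/2,\qquad
\varrho(t_0)<1,
\]
where $\varrho$ refers to the linearized solution from $p^0$.

On $[0,t_0]$, the trajectory $\mK^\varepsilon(t)$ tends to $\mK(t)\oplus\lambda$. As $\nabla_pJ$ is smooth and odd in $p$, the normalized coupling $p^\varepsilon(t)/|p^\varepsilon|$ tends to the linearized solution. Hence the three strict inequalities also hold for $\mK^\varepsilon(t_0)$ when $\varepsilon$ is small, with distance measured to $\mK_\infty\oplus\lambda$.

The cost of $\mK^\varepsilon(t)$ never falls below $v$, so its remaining length is less than $\delta_0/2$. It therefore stays within distance $\delta_0$ of $\mK_\infty\oplus\lambda$, and $C_0\int_{t_0}^\infty|\nabla J|\,dt\le\theta$. By \eqref{eq:p} and Lemma~\ref{lem:cone}(a), $|p^\varepsilon(t)|\to\infty$. This is a contradiction.
\end{proof}

\subsection{Convergence to the Global Optimum}
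Let $\bK_0$ be any stabilizing controller. If $A$ is stable, $\bK_0=0$ is allowed. Draw $\lambda_j$ uniformly from $(-1,1)$, and draw $b_j\in\mathbb R^d$ and $c_j\in\mathbb R^m$ as standard Gaussian vectors, all independently. Put
\begin{equation}\label{eq:init}
\bK_N(z)=\bK_0(z)+\sum_{j=1}^N\varepsilon_j^2\,\frac{c_jb_j^\tr}{z-\lambda_j}.
\end{equation}
Let $\mathcal E$ be the event that $\bK_N$ is stabilizing and that \eqref{eq:flow}, started at a norm-balanced minimal realization of $\bK_N$, satisfies $J(\mK(t))\to J^\star$.

\begin{theorem}\label{thm:global}
Let $\pi=1$ if $m+d\ge3$, and $\pi=1/2$ if $m=d=1$. For every plant satisfying Assumption~1 and every stabilizing $\bK_0$,
\[
\liminf_{\varepsilon_1\to0}\ \cdots\ \liminf_{\varepsilon_N\to0}\ \mathbb P(\mathcal E)\ \ge\ \mathbb P\big({\rm Binomial}(N,\pi)\ge\nu\big),
\]
where the limits are taken along arbitrary positive null sequences. In particular, for a multivariable plant, $N\ge\nu$ modes give success with probability tending to one.
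\end{theorem}
\begin{proof}
We first show that $\mathbb P(\Theta\ne0)\ge\pi$ in Proposition~\ref{prop:mode}. If $\Theta(b,c)=\Theta(b,-c)=0$, then $\ell_b(b)=\ell_c(c)=0$, which has probability zero. By symmetry, $\mathbb P(\Theta\ne0)\ge1/2$.

Now let $m\ge2$. If $\ell_c\ne0$, every level set of $\ell_c(c)/|\Gamma_cc|$ is null. If $\ell_c=0$, then $\ell_b(b)\ne0$ almost surely. Either way, $\Theta\ne0$ almost surely. The case $d\ge2$ is the same.

Let $i(\bK)\le\nu$ count the elements of $\mathcal V$ in $(J^\star,v(\bK)]$, and put $\varphi(N,i)=\mathbb P({\rm Binomial}(N,\pi)\ge i)$. We prove the lower bound $\varphi(N,i(\bK_0))$ by induction on $N$, for all $\bK_0$ at once. The case $N=0$ is trivial.

Condition on the first mode. Fatou's lemma and the induction hypothesis bound the inner $N-1$ limits below by $\mathbb E\,\varphi(N-1,i(\bK_1))$, where a nonstabilizing $\bK_1$ contributes zero. Put $i=i(\bK_0)$. By Proposition~\ref{prop:mode}, almost surely $\bK_1$ is stabilizing and $i(\bK_1)\le i$ for all small $\varepsilon_1$. If $i\ge1$, this inequality is strict for all small $\varepsilon_1$ with probability at least $\pi$. Fatou's lemma once more gives the lower bound
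\[
\pi\,\varphi(N-1,i-1)+(1-\pi)\,\varphi(N-1,i)=\varphi(N,i).\qedhere
\]
\end{proof}

The directions and poles in \eqref{eq:init}, and the balancing, use no knowledge of the plant. The plant determines only how many modes suffice and how weak they must be. The conclusion carries over to gradient descent with inexact gradients, such as model-free estimates.

\begin{corollary}
On the event $\mathcal E$, for every $\epsilon>0$ there are $T,\delta>0$ with the following property. Let
\[
\mK_{i+1}=\mK_i-\eta\big(\nabla J(\mK_i)+e_i\big),\qquad 0<\eta\le\delta,\quad|e_i|\le\delta,\quad|\mK_0-\mK(0)|\le\delta .
\]
Then all iterates up to $i=\lceil T/\eta\rceil$ are stabilizing, and the last one has cost at most $J^\star+\epsilon$.
\end{corollary}
\begin{proof}
Choose $T$ with $J(\mK(T))\le J^\star+\epsilon/2$. By Theorem~\ref{thm:stable}(a), the arc $\mK([0,T+1])$ is a compact subset of the stabilizing set, so $\nabla J$ is Lipschitz near it. By Gronwall's inequality, the iterates stay within $O(\delta)$ of this arc at the corresponding times.
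\end{proof}

\begin{example}\label{ex:sign}
Let $n=m=d=1$, $B=C=1$, $0<|A|<1$ and $\bK_0=0$. Then $K^\star L^\star>0$. Minimal stationary controllers of order one are optimal, so $\mathcal V=\{J^\star,J(0)\}$ and $\nu=1$. Theorem~\ref{thm:global} gives the limiting success probability at least $1-2^{-N}$.

With probability $2^{-N}$, all the products $c_jb_j$ are positive. Then $\bK_N$ has a norm-balanced realization with $A_\mK$ diagonal and $C_\mK=B_\mK^\tr$. The linear isometry $\mK\mapsto(A_\mK^\tr,C_\mK^\tr,B_\mK^\tr)$ preserves $J$, so the flow preserves its fixed set. Hence $C_\mK B_\mK\ge0$ for all time. The first Markov parameter of $E$ then gives
\[
J(\mK(t))-J^\star\ge\tilde R\tilde V(K^\star L^\star)^2>0 .
\]
So the bound in Theorem~\ref{thm:global} is attained.

Distinct real poles with positive residues form an open set of transfer functions. Thus, at every order, norm balancing alone fails on an open set, and Theorem~\ref{thm:stable} cannot be upgraded to optimality from almost every norm-balanced controller. The obstruction is the Cauchy index of \cite{brockett}. \hfill$\square$
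\end{example}

\begin{remark}[Learning linear dynamical systems]
Apart from the last sentence of Theorem~\ref{thm:stable}(c), the proofs of both theorems use only the identity $J=J^\star+\|E\|^2$ and the stability of $A-BK^\star$ and $A-L^\star C$. Taking $B=0$, $C=0$ and $A$ stable turns $J-J^\star$ into the squared $\mathcal H_2$ distance from $\bK$ to an arbitrary stable system. So the results also cover fitting a linear recurrent network to such a system. No projection is needed to keep the network stable, in contrast with \cite{hardt}. \hfill$\square$
\end{remark}

\section{Conclusion}\label{sec:conclusion}
We have shown that plain policy gradient flow can solve \texttt{dLQR} and LQG for every plant under the standard assumptions. Starting from a realization of least norm keeps the flow stabilizing and makes it converge. Adding finitely many weak random modes makes the limit globally optimal, with the probability given in Theorem~\ref{thm:global}.

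The results have clear limits. They give no rate. The amplitudes in \eqref{eq:init} must be successively small, with thresholds that we do not estimate, and our bound on $\nu$ is exponential. We do not prove convergence at order $n$ or from a Gaussian initialization with a single scale. Nor do we cover the version of \texttt{dLQR} with a fixed distribution of $\xi_0$, whose cost is not similarity invariant. A natural next question is whether polynomially many modes of equal amplitude suffice.

\appendices
\section{Proof of Proposition~\ref{prop:normal}}\label{app:normal}
At $r=0$, the closed-loop matrix is ${\rm diag}(\cA(h),U)$, and $\cA(h)$ is stable for $h$ near $\bar h$. For each distinct eigenvalue $\omega$ of $U$, let $Y_\omega$ be an orthonormal basis of its eigenspace. We choose $Y_{\bar\omega}=\overline{Y_\omega}$, and we pad $Y_\omega$ with zeros when it is used in the closed-loop state space.

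Let $\Pi_\omega(\mK)$ be the Riesz projector of $\cA$ for a small fixed disc around $\omega$. It is analytic near $\bar\mK$. Put
\[
R_\omega=\Pi_\omega Y_\omega,\qquad
L_\omega=(Y_\omega^*\Pi_\omega Y_\omega)^{-1}Y_\omega^*\Pi_\omega,\qquad
(A_\omega,B_\omega,C_\omega)=(L_\omega\cA R_\omega,\ L_\omega\cB,\ \cC R_\omega).
\]
Then $L_\omega R_\omega=I$ and $R_\omega L_\omega=\Pi_\omega$. Hence $E=E_0+\sum_\omega E_\omega$, where $E_\omega=C_\omega(zI-A_\omega)^{-1}B_\omega$, and the poles of $E_0$ stay away from the unit circle.

\emph{Proof of (a).} The norm $\|E_0\|^2$ and the inner products between different summands are given by Stein equations. These remain uniquely solvable on a ball $\mathcal U$, because $\omega\bar\omega'\ne1$ for distinct $\omega,\omega'$ on the unit circle. So
\[
G:=J-\sum_\omega\|E_\omega\|^2
\]
extends analytically to $\mathcal U$. Put
\[
\alpha_\omega=(\bar\omega A_\omega-I)(\bar\omega A_\omega+I)^{-1},\qquad
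\beta_\omega=\sqrt2\,(\bar\omega A_\omega+I)^{-1}B_\omega,\qquad
\gamma_\omega=C_\omega .
\]
The equation $X-A_\omega XA_\omega^*=B_\omega B_\omega^*$ is equivalent to $\alpha_\omega X+X\alpha_\omega^*+\beta_\omega\beta_\omega^*=0$. For stabilizing $\mK$, the matrix $\alpha_\omega$ is Hurwitz, and
\[
\|E_\omega\|^2=\int_0^\infty|\gamma_\omega e^{t\alpha_\omega}\beta_\omega|^2\,dt .
\]
Let $\chi$ collect the triples $(\alpha_\omega,\beta_\omega,\gamma_\omega)$ with ${\rm Im}\,\omega\ge0$. They are real for real $\omega$, and the remaining triples are their conjugates. Let $F$ be the sum of the integrals over all $\omega$. It is smooth where all $\alpha_\omega$ are Hurwitz, and it has the stated homogeneity.

\emph{Proof of (d).} A rotation as in (d) fixes each $Y_\omega$ and conjugates $\Pi_\omega$. So it leaves $(A_\omega,B_\omega,C_\omega)$ unchanged, and hence also $\chi$ and $G$.

\emph{Proof of (b).} Changing the sign of the states of $U$ sends $s$ to $-s$ and preserves $E_0$ and each $E_\omega$. So $G$ is even in $s$. At $s=0$, every $E_\omega$ vanishes and $G=J(h)$. Thus $G=J(h)+O(|s|^2)$.

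First-order perturbation of the projectors at $r=0$ gives
\begin{equation}\label{eq:first}
\begin{aligned}
A_\omega&=\omega I+Y_\omega^*aY_\omega+O(r^2),\\
B_\omega&=Y_\omega^*\begin{bmatrix}A_{21}&B_2\end{bmatrix}\Zi(\omega)+O(r^2),\\
C_\omega&=\Zo(\omega)\begin{bmatrix}A_{12}\\C_2\end{bmatrix}Y_\omega+O(r^2),
\end{aligned}
\end{equation}
where $\Zi$ and $\Zo$ belong to $h$. For example, on the states of $\cA(h)$, the first-order part of $L_\omega$ is $Y_\omega^*[\,B_2C\ \ A_{21}\,](\omega I-\cA(h))^{-1}$. Multiplying by $\cB(h)$ and adding $Y_\omega^*B_2\tilde V^{1/2}$ gives the second line. This proves (b).

\emph{Proof of (c).} By Lemma~\ref{lem:innov}(b), $\Zi(\omega)$ is injective and $\Zo(\omega)$ is surjective. The $Y_\omega$ together form a unitary basis. So \eqref{eq:first} shows that $D_{(a,s)}\chi$ is onto at $\bar\mK$. After shrinking $\mathcal U$, it has a uniformly bounded right inverse. Finally,
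\[
(D_{(a,s)}\chi)^\tr\nabla F=\nabla_{(a,s)}J-\nabla_{(a,s)}G,
\]
and $\nabla_{(a,s)}G=O(r)$ by (b). This proves (c). \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:cone}}\label{app:cone}
Wherever $\Pi p\ne0$, projecting the differential inequality gives, in the sense of Dini derivatives,
\[
\dot\varrho\le-\kappa\varrho+(\eta+\phi)(1+\varrho)^2,\qquad
\frac d{dt}\log|\Pi p|\ge\sigma-(\eta+\phi)(1+\varrho).
\]

(a) As long as $\varrho\le M+1$, the first inequality gives $\varrho\le M+(M+2)^2\theta(1+1/\kappa)$. For small $\theta$ this is less than $M+1$, so the bound persists. If also $(M+2)\theta\le\kappa/4$, the second inequality gives the stated growth.

(b) If $\liminf\varrho<\infty$, the argument for (a), started at a late time, shows that $\varrho$ stays bounded. The first inequality then gives $\varrho\to0$. Otherwise $\varrho\to\infty$, and $\frac d{dt}\log|p|\le\sigma-\kappa+o(1)+\phi$. Integrating gives the stated bound. \hfill$\blacksquare$

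\end{document}
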